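\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathbb{D}}

\title{Invariant curves are the only obstruction to\\ non-Birkhoff periodic orbits in convex billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a convex planar billiard has non-Birkhoff periodic orbits of a given rotation number $\frac mn$. They exist if and only if no invariant curve consists of periodic orbits of that rotation number, and their minimal periods are then exactly the multiples of $n$ from some point on. No symmetry or nondegeneracy is assumed. For billiards with dihedral symmetry, we replace the curvature criterion of Oelen, Rink and Sensi by a condition that, apart from one borderline period, is necessary and sufficient for orbits of prescribed minimal period, rotation number and symmetry group. We also give an explicit criterion in which no curvature appears. As an application, the circle is the only smooth, positively curved billiard whose periodic orbits are all Birkhoff.
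\end{abstract}

\section{Introduction}

Let $\Gamma$ be a $C^2$ simple closed curve that bounds a strictly convex domain. Its curvature may vanish at some points. We scale $\Gamma$ to length one and let $\gamma:\R\to\Gamma$ be a counterclockwise parametrization by arclength. A billiard orbit $z\in\Gamma^{\Z}$ has a \emph{lift} $x\in\R^{\Z}$, with $z_i=\gamma(x_i)$ and $0<x_{i+1}-x_i<1$. The orbit is called \emph{Birkhoff} if no two of the translates $i\mapsto x_{i+k}+l$ ($k,l\in\Z$) cross. Throughout, $0<m<n$ are coprime integers. A periodic orbit of rotation number $\frac mn$ has minimal period $sn$ and winding number $sm$ for some $s\ge1$, and it is non-Birkhoff whenever $s\geq2$. Birkhoff periodic orbits exist for every $\frac mn$, whereas non-Birkhoff ones may be absent, as they are in the circle.

Boyland and Hall \cite{BH} related non-Birkhoff periodic orbits of twist maps to the absence of invariant curves with nearby irrational rotation numbers. Angenent \cite{A88} constructed periodic orbits that cross a given one a prescribed number of times, under a condition on its linearization. Ghrist, van den Berg and Vandervorst \cite{GVV} developed a forcing theory for such orbits. For Frenkel--Kontorova models with a gap between periodic minimizers, Li \cite{Li}, following Bolotin and Rabinowitz \cite{BR}, found infinitely many periodic solutions of mountain pass type. Recently, Witt \cite{Witt} obtained quadratically many periodic orbits, also in non-convex tables, from a condition on the lengths and curvatures at two $2$-bounce orbits.

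Our starting point is the main theorem of Oelen, Rink and Sensi \cite{ORS}. Suppose that $\Gamma$ is invariant under the dihedral group $\D_n$. It then has exactly two $\D_n$-symmetric Birkhoff orbits of rotation number $\frac mn$. Let $Z$ be one of them, and let $\kappa$ be the curvature at its vertices. Let $H\subset\D_n$ be a subgroup of order $2N$ that contains a reflection, and let $p=sn$ with $s\geq 2$ and $\gcd(s,N)=1$. It is shown in \cite{ORS} that
\begin{equation}\label{eq:ORS}
\kappa\,\|Z_1-Z_0\|<2\sin\left(\frac{m\pi}{n}\right)\cos^2\left(\frac{N\pi}{p}\right)
\end{equation}
implies the existence of a non-Birkhoff orbit with minimal period $p$, rotation number $\frac mn$ and symmetry group $H$. In this paper we remove both the symmetry and the curvature hypothesis, and we obtain conditions that are also necessary.

We need some terminology. An \emph{invariant curve} is an increasing homeomorphism $g:\R\to\R$, with $g(x+1)=g(x)+1$, all of whose orbits are lifts of billiard orbits. These orbits are said to \emph{lie on} $g$. By a theorem of Birkhoff, such $g$ correspond to the non-contractible invariant circles of the billiard map. We call $g$ a \emph{periodic curve} of rotation number $\frac mn$ if $g^n(x)=x+m$ for all $x$. Two orbits are \emph{geometrically distinct} if they are not related by a shift or a reversal of time.

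\begin{theorem}\label{thm:A}
Let $\mathcal S$ be the set of $s\ge1$ for which $\Gamma$ has a non-Birkhoff orbit of minimal period $sn$ and rotation number $\frac mn$. If $\Gamma$ has a periodic curve of rotation number $\frac mn$, then $\mathcal S$ is empty. Otherwise,
$$\mathcal S=\{s_0,\,s_0+1,\,s_0+2,\ldots\}\quad\mbox{for some } s_0\geq1 .$$
In the latter case there are at least two geometrically distinct such orbits for every $s>s_0$. The number of such orbits of minimal period at most $p$ is at least $cp^2$, for some $c>0$ and all large $p$.
\end{theorem}

The threshold is governed by the following quantity. For a $K$-periodic real sequence $u$, put
$$\nu(u):=\frac{\mbox{number of sign changes of $u$ per period $K$}}{2K}\in\left[0,\tfrac12\right],$$
where zero entries are ignored. This does not depend on the choice of the period $K$. Let $Z$ be an orbit of period $n$ and rotation number $\frac mn$, with lift $X$. Its \emph{crossing rate} is
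$$\tau(Z):=\sup\left\{\nu(y-X)\ \middle|\ y \mbox{ is a lift of a periodic orbit of rotation number } \tfrac mn\right\}.$$

A \emph{symmetry} of an orbit $z$ is a rotation $\rho$ of $\Gamma$ with $\rho(z_i)=z_{k+i}$, or a reflection $\sigma$ of $\Gamma$ with $\sigma(z_i)=z_{k-i}$, for some $k$ and all $i$. For $\frac mn\neq\frac12$ these are all the spatiotemporal symmetries in the sense of \cite{ORS}. For $\frac mn=\frac12$ a rotation may also reverse time and a reflection may preserve it; we do not count symmetries of those two kinds. Our main theorem states that every crossing pattern below the rate $\tau(Z)$ occurs, with any symmetry that $Z$ has, and that only an invariant curve can make $\tau(Z)$ vanish.

\begin{theorem}\label{thm:B}
Let $Z$ be an orbit of period $n$ and rotation number $\frac mn$, with lift $X$.
\begin{itemize}
\item[i)] $\tau(Z)=0$ if and only if $Z$ lies on an invariant curve.
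\item[ii)] Let $H$ be a group of symmetries of $Z$ containing exactly $N\geq 1$ rotations. Let $s\ge2$ and $j\geq1$ satisfy $\gcd(s,jN)=1$, and put $p=sn$. If $jN/p<\tau(Z)$, then there is an $H$-symmetric non-Birkhoff orbit of minimal period $p$ and rotation number $\frac mn$, with a lift that crosses $X$ exactly $2jN$ times per period.
\item[iii)] For $j=1$ there are two geometrically distinct orbits as in ii), provided that $n\geq3$ or that $H$ contains no reflection.
\end{itemize}
\end{theorem}

In the setting of \cite{ORS} this gives the following. We place the center of symmetry at the origin and write $r_-=\min\|\gamma\|$ and $r_+=\max\|\gamma\|$.

\begin{theorem}\label{thm:C}
Let $\Gamma$ be $\D_n$-symmetric, and let $\tau^*$ be the larger of the crossing rates of its two $\D_n$-symmetric Birkhoff orbits of rotation number $\frac mn$. Thus $\tau^*>0$ unless both lie on invariant curves. Let $H\subset\D_n$ be a subgroup of order $2N$ containing a reflection, and let $p=sn$ with $s\geq2$. A non-Birkhoff orbit with minimal period $p$, rotation number $\frac mn$ and symmetry group exactly $H$ exists
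$$\mbox{if }\ \gcd(s,N)=1 \mbox{ and } \frac Np<\tau^*,\qquad\mbox{and only if }\ \gcd(s,N)=1\mbox{ and }\frac Np\le\tau^*.$$
Moreover, if $Z$ is either of the two symmetric orbits, $r=\|Z_0\|$, and $\kappa$ is the curvature at $Z_0$, then
\begin{align}
\tau(Z)&\ge\frac1\pi\arccos\sqrt{\kappa r}&&\mbox{if }\kappa r<1,\label{eq:curv}\\
\tau(Z)&\ge\left(1+\frac{3\pi}{n}\,\frac{\sqrt{r_+(r_+-r_-)}}{r_+-r}\right)^{-1}&&\mbox{if }r<r_+.\label{eq:radii}
\end{align}
\end{theorem}

Since $\|Z_1-Z_0\|=2r\sin(m\pi/n)$, condition \eqref{eq:ORS} says that $N/p$ is less than the right-hand side of \eqref{eq:curv}. So the theorem of \cite{ORS} is a special case (with symmetries counted as above when $n=2$). The second orbit, found there for $n$ odd and $p$ even, exists for all $n\geq3$. The bound \eqref{eq:radii} applies to every symmetric orbit that does not touch the circumscribed circle. For instance, the table with polar radius $1+\alpha(2\cos 2n\psi+\cos n\psi)$, where $\alpha>0$ is small, has $\kappa r>1$ at both symmetric orbits. Then \eqref{eq:ORS} fails for every $p$, while \eqref{eq:radii} gives all large admissible periods. The exceptional case $\tau^*=0$ does occur for noncircular tables, see Example \ref{ex:string}.

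Combining Theorem \ref{thm:A} with a rigidity theorem of Bialy \cite{Bialy}, we obtain:

\begin{corollary}\label{cor:circle}
A $C^\infty$ billiard of positive curvature whose periodic orbits are all Birkhoff is a circle.
\end{corollary}

As in \cite{A88,GVV,ORS}, we find orbits as limits of the gradient flow of the length, along which crossings cannot be created. The difficulty is to keep the flow from collapsing onto $X$. In \cite{A88,ORS} this is done with the linearization at $X$. We use mainly three global arguments instead. The first compares with another orbit that crosses $X$, in the spirit of \cite{GVV}. The second uses a path of two transitions whose cost is bounded independently of the period, an idea from \cite{BR,Li}. The third builds barriers from orbits in a region of instability, as in \cite{A90}.

Section \ref{sec:rec} extends the billiard recurrence relation to all real sequences, and Section \ref{sec:flow} treats its gradient flow. Section \ref{sec:cross} constructs orbits with a prescribed number of crossings, and Section \ref{sec:curves} concerns invariant curves. Theorems \ref{thm:A} and \ref{thm:B} and Corollary \ref{cor:circle} are proved in Section \ref{sec:main}, and Theorem \ref{thm:C} in Section \ref{sec:dihedral}. Section \ref{sec:concl} lists what remains open.

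\section{An extended recurrence relation}\label{sec:rec}

The chord length is singular where two impact points collide. We avoid this by defining
$$L(x,X):=\begin{cases}X-x&\mbox{if } X\le x,\\ \|\gamma(X)-\gamma(x)\|&\mbox{if } x\le X\le x+1,\\ x+1-X&\mbox{if } X\ge x+1.\end{cases}$$
In the open strip $0<X-x<1$, let $\Theta,\Phi\in(0,\pi)$ be the angles between the chord and $\gamma'(x)$, $\gamma'(X)$ respectively. Then $\partial_1L=-\cos\Theta$, $\partial_2L=\cos\Phi$ and
\begin{equation}\label{eq:second}
\partial_{11}L=\frac{\sin^2\Theta}{L}-\kappa(x)\sin\Theta,\qquad \partial_{12}L=\frac{\sin\Theta\sin\Phi}{L},\qquad\partial_{22}L=\frac{\sin^2\Phi}{L}-\kappa(X)\sin\Phi,
\end{equation}
where $\kappa(x)$ is the curvature at $\gamma(x)$; see \cite[Lemmas 2.1 and 8.1]{ORS}. As the curvature is bounded, $\sin\Theta$ and $\sin\Phi$ are $O(L)$. Hence the second derivatives tend to zero at the edges of the strip, while the gradient tends to $(-1,1)$ at the lower edge and to $(1,-1)$ at the upper edge. So $L$ is $C^2$ on $\R^2$, with bounded second derivatives, and
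\begin{equation}\label{eq:L}
|\partial_1L|,\,|\partial_2L|\le1,\qquad L(x,X)\le1-|X-x|,\qquad\partial_{12}L\ge0 .
\end{equation}
The last inequality is strict in the open strip. For $x\in\R^\Z$ put
$$F_i(x):=\partial_2L(x_{i-1},x_i)+\partial_1L(x_i,x_{i+1}).$$
This is nondecreasing in $x_{i-1}$ and $x_{i+1}$. We call $x$ a \emph{solution} if $F(x)=0$. The lifts of billiard orbits are the solutions whose increments lie in $(0,1)$. We write $\X_{p,q}=\{x\,|\,x_{i+p}=x_i+q\mbox{ for all }i\}$.

\begin{lemma}\label{lem:sol}
i) Every solution in $\X_{p,q}$ with $0<q<p$ is the lift of a billiard orbit.

ii) If $x\ne y$ are lifts of billiard orbits and $x_i=y_i$, then $(x_{i-1}-y_{i-1})(x_{i+1}-y_{i+1})<0$.
\end{lemma}
\begin{proof}
i) The conditions $X\le x$, $\partial_2L(x,X)=1$ and $\partial_1L(x,X)=-1$ are equivalent. So if one increment of a solution is $\le0$, then all are, which contradicts $q>0$. In the same way, no increment is $\ge1$.

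ii) Since $\partial_{12}L>0$ in the strip, the two factors either have opposite signs or both vanish. In the second case $x=y$, by induction.
\end{proof}

The function $\nu$ is lower semicontinuous on each space of $K$-periodic sequences. By ii), it is locally constant near the difference of two distinct periodic solutions of rotation number $\frac mn$.

A rotation of $\Gamma$ acts on the parameter by $x\mapsto x+a$, and then $L(x+a,X+a)=L(x,X)$. A reflection acts by $x\mapsto c-x$, and then $L(c-X,c-x)=L(x,X)$. On lifts, the corresponding symmetries of an orbit read
$$x_{k+i}=x_i+a\qquad\mbox{and}\qquad x_{k-i}+x_i=c$$
for suitable representatives $a,c$ modulo $1$; see \cite[Lemma 4.4]{ORS}.

\begin{lemma}\label{lem:rot}
Let $x$ be the lift of an orbit with minimal period $p=sn$ and winding number $q=sm$ that is symmetric under a rotation group of order $N$. Then $N$ divides $n$, $\gcd(s,N)=1$, and $x_{i+p/N}=x_i+q/N$.
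\end{lemma}
\begin{proof}
The pairs $(k,a)\in\Z\times\frac1N\Z$ with $x_{k+i}=x_i+a$ form a group. It is infinite cyclic, because $a=km/n$. The map $(k,a)\mapsto a \bmod 1$ sends it onto a group of order $N$, with kernel generated by $(p,q)$. So $(p/N,q/N)$ is a generator, and $q/N$ has order $N$ modulo $1$. Thus $\gcd(sm,N)=1$ and $N\mid sn$.
\end{proof}

From now on, $X\in\X_{n,m}$ denotes the lift of an orbit $Z$.

\begin{definition}
Let $Z$ be symmetric under a rotation group of order $N\geq1$, and let $K$ be a multiple of $n/N$. The \emph{full space} of period $K$ consists of all $K$-periodic sequences. If $Z$ has a reflection symmetry $X_{k-i}+X_i=c$, then the \emph{odd space} with center $k/2$ consists of the $K$-periodic $u$ with $u_{k-i}=-u_i$. Spaces of either kind are called \emph{admissible}.
\end{definition}

If $V$ is admissible, then the invariances of $L$ show that $F(x)\in V$ for all $x\in X+V$. Note that $\X_{n,m}$ is itself of the form $X+V$.

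\section{The gradient flow}\label{sec:flow}

The vector field $F$ is globally Lipschitz, so $\dot x=F(x)$ defines a complete flow on each $\X_{p,q}$ and on each $X+V$. On $X+V$, with $V$ of period $K$, it is the gradient flow of
$$W(x):=\sum_{i=0}^{K-1}L(x_i,x_{i+1}),\qquad\mbox{so that}\qquad \frac{d}{dt}W(x(t))=\sum_{i=0}^{K-1}F_i(x(t))^2 .$$
By \eqref{eq:L}, $W$ is bounded above, and a lower bound on $W(x)$ bounds the increments of $x$. In particular $W$ attains its maximum on $\X_{n,m}$. We call the points where it does so \emph{maximizers}.

The next lemma is a weak form of the well-known Sturmian property, see \cite{Smillie,A88}. We include the proof because $\partial_{12}L$ vanishes outside the strip.

\begin{lemma}\label{lem:sturm}
Let $x(t)$ and $y(t)$ be flow lines in $\X_{p,q}$. Then $\nu(x(t)-y(t))$ is non-increasing. If $x(0)\ge y(0)$, then $x(t)\geq y(t)$ for $t\geq0$. If $x(0)\neq y(0)$, then $x(t)\ne y(t)$.
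\end{lemma}
\begin{proof}
The difference $u=x-y$ satisfies $\dot u_i=a_iu_{i-1}+b_iu_i+c_iu_{i+1}$, with continuous coefficients and $a_i,c_i\ge0$. By Euler's method, $u(t)$ is a limit of sequences obtained from $u(0)$ by finitely many operations $u_i\mapsto\mu u_i$ with $\mu>0$, and $u_i\mapsto u_i+\varepsilon u_{i\pm1}$ with $\varepsilon\ge0$. These preserve nonnegativity. They also do not increase $\nu$: inserting $u_i+\varepsilon u_{i\pm1}$ between $u_i$ and $u_{i\pm1}$ creates no sign change, and neither does deleting $u_i$. Now use lower semicontinuity. The last claim is uniqueness for the flow.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $V$ be admissible and let $y$ be a periodic solution of rotation number $\frac mn$. Let $x^\ell(t)$, $\ell\in\mathbb N$, be flow lines in $X+V$ with bounded initial values, and assume that $\nu(x^\ell(t_\ell)-y)\ge\nu_0>0$.
\begin{itemize}
\item[i)] The points $x^\ell(t)$ with $0\le t\le t_\ell$ form a bounded set. If a sequence of them converges to a solution $x\ne y$, then $\nu(x-y)\ge\nu_0$.
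\item[ii)] If $I_\ell\subset[0,t_\ell]$ are intervals whose lengths tend to infinity, then there are $t'_\ell\in I_\ell$ such that a subsequence of $x^\ell(t'_\ell)$ converges to a solution.
\end{itemize}
\end{lemma}
\begin{proof}
At these points $W$ is bounded below, so the increments are bounded. By Lemma \ref{lem:sturm} we have $\nu(x^\ell(t)-y)\geq\nu_0$, so the periodic sequence $x^\ell(t)-y$ changes sign and is therefore bounded. As $\nu$ is locally constant near $x-y$, this proves i). The integrals $\int_0^{t_\ell}\|F(x^\ell(t))\|^2dt$ are bounded, so we can choose $t'_\ell\in I_\ell$ with $F(x^\ell(t'_\ell))\to0$. This proves ii).
\end{proof}

\section{Orbits with a prescribed number of crossings}\label{sec:cross}

Let $V$ be admissible of period $K$, with inner product $\langle u,v\rangle=\sum_{i=0}^{K-1}u_iv_i$. For $0\le 2j<K$, let $T_j\subset V$ be the subspace of $K$-periodic trigonometric polynomials of degree at most $j$, and let $\Pi_j$ be the orthogonal projection onto it. We recall two classical facts.

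\begin{lemma}\label{lem:trig}
i) If $u\in V\setminus\{0\}$ and $\nu(u)\le j/K$, then $\Pi_ju\ne0$.

ii) Let $P\in T_j\setminus\{0\}$ and $l\geq1$. Every $lK$-periodic sequence $u$ close enough to $P$ has $\nu(u)\le j/K$.
\end{lemma}
\begin{proof}
i) Choose non-integer points $t_a$, one at each sign change of $u$ in a period. Their number is even and at most $2j$. So $P(t)=\pm\prod_a\sin(\pi(t-t_a)/K)$ has degree at most $j$, and $\langle u,P\rangle>0$ for one choice of sign. If $V$ is odd, replace $P$ by its odd part.

ii) With respect to the period $lK$, the degree of $P$ is at most $jl$. If the claim failed, $P$ would weakly alternate in sign at $2jl+2$ points of one period. It would then have more than $2jl$ zeros per period, counted with multiplicity, which is impossible.
\end{proof}

Let $2\leq 2j<K$, and let $B$ be the closed unit ball of $T_{j-1}$. A continuous map $\xi:B\to V\setminus\{0\}$ is a \emph{spanning family} if $\nu(\xi(Q))\le j/K$ for all $Q\in B$, and
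$$\nu(\xi(Q))\le\frac{j-1}K\quad\mbox{and}\quad\langle\xi(Q),Q\rangle>0\qquad\mbox{for all }Q\in\partial B .$$
Two kinds will be used.
\begin{itemize}
\item[(a)] If $j=1$ and $V$ is full, then $B$ is an interval. Any path in $V\setminus\{0\}$ from a negative to a positive sequence, along which $\nu\le1/K$, is a spanning family.
\item[(b)] Let $e\in T_j$ be a unit vector orthogonal to $T_{j-1}$, and put $P(Q)=Q+\sqrt{1-\|Q\|^2}\,e$. By Lemma \ref{lem:trig} ii), a continuous $\xi:B\to V$ is spanning if the entries of $\xi(Q)$ have the same signs as those of $P(Q)$.
\end{itemize}

\begin{proposition}\label{prop:span}
Let $\xi$ be a spanning family, and let $\mathcal O$ be the closure of the union of the forward flow lines that start in $X+\xi(B)$. If $X\notin\mathcal O$, then $\mathcal O$ contains a solution $x$ with $\nu(x-X)=j/K$. In particular, this holds if $W>W(X)$ on $X+\xi(B)$.
\end{proposition}
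\begin{proof}
Write the flow line from $X+\xi(Q)$ as $X+u(t,Q)$. Then $u(t,Q)\ne0$. For $Q\in\partial B$, Lemmas \ref{lem:sturm} and \ref{lem:trig} give $\Pi_{j-1}u(t,Q)\neq0$ for all $t\geq0$. At $t=0$ the map $Q\mapsto\Pi_{j-1}u(t,Q)$ points outward on $\partial B$, so it has degree one. Hence for every $t$ it has a zero $Q_t\in B$. (This is trivial if $T_{j-1}=\{0\}$.) By Lemma \ref{lem:trig} i), $\nu(u(t,Q_t))\ge j/K$.

Lemma \ref{lem:limit}, with $y=X$ and $t\to\infty$, now yields a solution $x\in\mathcal O$. As $x\neq X$, we get $\nu(x-X)\ge j/K$. The opposite inequality holds on all of $\mathcal O$, by Lemma \ref{lem:sturm} and lower semicontinuity. The last claim follows because $W$ increases along the flow.
\end{proof}

We now show that one orbit that crosses $X$ forces all orbits that cross $X$ less often.

\begin{proposition}\label{prop:force}
Let $y$ be a periodic solution of rotation number $\frac mn$, and let $M>\max_i|y_i-X_i|$ be an integer. Let $V$ be admissible of period $K$, and let $0<j/K<\nu(y-X)$. Then $X+V$ contains a solution $x$ with $\nu(x-X)=j/K$ and $\max_i|x_i-X_i|\le M$.
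\end{proposition}
\begin{proof}
Note that $2j<K$. Let $\mathbb S$ be the unit sphere of $T_j$. By Lemma \ref{lem:trig} ii) and compactness, there is a $\lambda>0$ so large that $\nu(\lambda P-(y-X))\le j/K$ for all $P\in\mathbb S$. Define $\eta(P)\in V$ by
\begin{equation}\label{eq:eta}
\eta(P)_i:=\max\{-M,\min\{M,\lambda P_i\}\}.
\end{equation}
This truncation changes neither the signs of $\lambda P$ nor those of $\lambda P-(y-X)$. By Lemma \ref{lem:sturm}, the inequalities
$$\nu(x-y)\le j/K\qquad\mbox{and}\qquad X-M\le x\le X+M$$
hold on the closure of the forward flow lines from $X+\eta(\mathbb S)$. The first one fails for $x=X$. So Proposition \ref{prop:span} applies to the family $\xi(Q)=\eta(P(Q))$, which is of kind (b).
\end{proof}

A second orbit comes from an argument of Lusternik--Schnirelmann type.

\begin{proposition}\label{prop:two}
Let $V$ be full of period $K$, with $1/K<\tau(Z)$. Then the set $\mathcal A$ of solutions $x\in X+V$ with $\nu(x-X)=1/K$ contains lifts of two geometrically distinct orbits.
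\end{proposition}
\begin{proof}
Suppose not. The set $\mathcal A$ is bounded, so it is then finite, and $W$ is constant on it.

Choose $y$ with $\nu(y-X)>1/K$ and take $\eta$ from \eqref{eq:eta}, with $j=1$. Let $X+u(t,P)$ be the flow line from $X+\eta(P)$, for $P$ in the two-sphere $\mathbb S$. As shown above, these flow lines stay away from $X$. Identify $T_1$ with $\R\times\mathbb C$ and write $\Pi_1u=(a(u),b(u))$, where $a$ is the mean and $b$ the first Fourier coefficient. By Lemmas \ref{lem:sturm} and \ref{lem:trig}, $P\mapsto\Pi_1u(t,P)$ maps $\mathbb S$ into $T_1\setminus\{0\}$. It has degree one, since $\langle\eta(P),P\rangle>0$. Put
$$\Xi_t:=\{P\in\mathbb S\,|\,a(u(t,P))=0\}.$$
The function $b(u(t,\cdot))$ has no continuous logarithm on $\Xi_t$. Otherwise we could extend this logarithm to a continuous $f:\mathbb S\to\mathbb C$. Then $(a,b)$ would be linearly homotopic in $T_1\setminus\{0\}$ to $(a,e^f)$, which has degree zero.

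For $u\in V$ with $\nu(u)=1/K$, with positive and negative parts $u^\pm$, define
$$\beta(u):=b\left(\frac{u^+}{a(u^+)}-\frac{u^-}{a(u^-)}\right).$$
The argument of $b$ has mean zero and two sign changes, so $\beta(u)\ne0$ by Lemma \ref{lem:trig}. Also, $\beta$ is continuous, and it is a positive multiple of $b$ where $a=0$. For $P\in\Xi_t$ we have $\nu(u(t',P))=1/K$ for all $t'\le t$. By homotopy, $\beta(u(t/2,\cdot))$ has no continuous logarithm on $\Xi_t$ either.

Now let $t_\ell\to\infty$ and $P_\ell\in\Xi_{t_\ell}$. Apply Lemma \ref{lem:limit} on $[0,t_\ell/2]$ and on $[t_\ell/2+1,t_\ell]$. Along a subsequence, the flow lines approach $\mathcal A$ at some time in each of these intervals. Hence the increase of $W$ during $[t_\ell/2,t_\ell/2+1]$ tends to zero. So $X+u(t_\ell/2,P_\ell)$ subconverges to a solution, which lies in $\mathcal A$ by Lemma \ref{lem:limit} i). It follows that, for large $t$, the set $u(t/2,\Xi_t)$ lies in an arbitrarily small neighborhood of the finite set $\mathcal A-X$. On such a neighborhood $\beta$ has a continuous logarithm. This is a contradiction.
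\end{proof}

\section{Invariant curves}\label{sec:curves}

This section contains the three lemmas that decide whether $\tau(Z)$ vanishes. The first is standard.

\begin{lemma}\label{lem:curve}
Let $g$ be an invariant curve.
\begin{itemize}
\item[i)] If $y$ is the lift of an orbit, then the sign of $y_{i+1}-g(y_i)$ does not depend on $i$.
\item[ii)] If $g$ has rotation number $\frac mn$, then the maximizers are exactly the orbits of $g$ in $\X_{n,m}$.
\end{itemize}
\end{lemma}
\begin{proof}
For i), apply Lemma \ref{lem:sol} ii) to $y$ and the orbit of $g$ through $y_i$. For ii), put
$$\phi(x):=\int_0^x\partial_2L(g^{-1}(t),t)\,dt,\qquad E(x,x'):=L(x,x')+\phi(x)-\phi(x').$$
The derivative $\partial_2E(x,x')=\partial_2L(x,x')-\partial_2L(g^{-1}(x'),x')$ has the sign of $g(x)-x'$. So $E(x,\cdot)$ has its unique maximum $E_0(x)$ at $g(x)$. The billiard law gives $\partial_1E(x,g(x))=0$. Since $E$ is $C^1$ and $g$ is continuous, it follows that $E_0'=0$. Hence $W(x)\le nE_0+m\phi(1)$ on $\X_{n,m}$, with equality exactly for orbits of $g$. Such an orbit exists, as $g$ has rotation number $\frac mn$.
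\end{proof}

\begin{lemma}\label{lem:nonmax}
If $X$ is not a maximizer, then $\tau(Z)>0$.
\end{lemma}
\begin{proof}
Let $Y$ be a maximizer, let $\Delta>0$ be the difference of the lengths of $Y$ and $X$ per period $n$, and let $M>\max_i|Y_i-X_i|$ be an integer. Let $V$ be full of period $K=sn$. Form a path from $Y-M$ to $Y+M$ in $X+V$ by raising the coordinates $1,2,\ldots,K$, one after another, from $Y_i-M$ to $Y_i+M$. Along it, $\nu(x-X)\le1/K$. At most three terms of $W(x)$ differ from the corresponding terms of $W(Y)$, each by at most $2M$. Thus
$$W(x)\ge W(Y)-6M=W(X)+s\Delta-6M .$$
For large $s$ this exceeds $W(X)$. We then have a spanning family of kind (a), and Proposition \ref{prop:span} gives $\tau(Z)\ge1/K$.
\end{proof}

The billiard map is a $C^1$ twist diffeomorphism of the annulus $\Gamma\times(0,\pi)$. It preserves a finite area and extends continuously to the boundary as the identity. We use Birkhoff's theorem \cite{Herman,Mather} in the following form. \emph{If an open invariant set $U$ contains a neighborhood of one end of the annulus and misses a neighborhood of the other, then $\partial U$ contains an invariant curve.} This is the usual statement, applied to the component of $U$ at that end after its holes are filled in.

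\begin{lemma}\label{lem:zone}
If there is no invariant curve of rotation number $\frac mn$, then $\tau(Z)>0$.
\end{lemma}
\begin{proof}
Let $C$ be $2$ plus the oscillation of the periodic sequence $X_i-im/n$. Let $U^\pm$ be the set of phase points whose orbit has a lift $y$ with
$$\pm\left(y_b-y_a-(b-a)\tfrac mn\right)>C\quad\mbox{for some }a<b .$$
These sets are open and invariant, and they contain neighborhoods of the two ends. If they were disjoint, then $\partial U^-$ would contain an invariant curve. It would meet neither $U^-$ nor $U^+$, so its rotation number would be $\frac mn$. Hence $U^+\cap U^-\neq\emptyset$, and by Poincar\'e's theorem this open set contains a recurrent point.

For a lift $y$ of its orbit, $y-X$ rises by more than $2$, and falls by more than $2$, at arbitrarily late times. We select a rise followed by a fall, and later a fall followed by a rise. Adding suitable integers to $y$, we obtain solutions $X+w$ and $X+w'$ and indices $a<b<a'<b'$ with
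$$0<\max_{[a,b]}w\le1,\quad w_a,w_b<-1,\qquad\qquad -1\le\min_{[a',b']}w'<0,\quad w'_{a'},w'_{b'}>1 .$$
Let $K>b'-a$ be a multiple of $n$, and define $K$-periodic sequences $\underline u\le\overline u$ as follows. We let $\underline u=\max\{-1,w\}$ on $[a,b]$ and $\underline u=-1$ on the rest of the period. We let $\overline u=\min\{1,w'\}$ on $[a',b']$ and $\overline u=1$ on the rest of the period. Let $x=X+u$ maximize $W$ among the $K$-periodic $u$ with $\underline u\le u\le\overline u$.

If $u_i=\underline u_i$, then $x$ equals one of the solutions $X-1$ and $X+w$ (up to a translate by the period) at $i$, and is at least as large at $i\pm1$. Hence $F_i(x)\ge0$. Likewise $u_i=\overline u_i$ implies $F_i(x)\le0$. On the other hand, by maximality $F_i(x)<0$ forces $u_i=\underline u_i$, and $F_i(x)>0$ forces $u_i=\overline u_i$. So $x$ is a solution. As $u$ is positive somewhere in $[a,b]$ and negative somewhere in $[a',b']$, we get $\tau(Z)\geq1/K$.
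\end{proof}

\section{Non-Birkhoff orbits in arbitrary convex billiards}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:B}]
i) Let $Z$ lie on $g$, and let $y$ be a periodic solution of rotation number $\frac mn$. If $y_{i+1}\ge g(y_i)$ for all $i$, then $y_i>X_i$ implies $y_{i+1}>X_{i+1}$. So the periodic sequence $y-X$ does not change sign. By Lemma \ref{lem:curve} i), the only other case is the opposite inequality, which is treated in the same way. Thus $\tau(Z)=0$.

Conversely, let $\tau(Z)=0$. By Lemma \ref{lem:nonmax}, $X$ is a maximizer. By Lemma \ref{lem:zone}, there is an invariant curve of rotation number $\frac mn$. By Lemma \ref{lem:curve} ii), $Z$ lies on it.

ii) By Lemma \ref{lem:rot}, $N$ divides $n$. Put $K=p/N$. Let $V$ be the full space of period $K$ if $H$ contains no reflection, and otherwise an odd space belonging to a reflection in $H$. Proposition \ref{prop:force} gives a solution $x=X+u\in X+V$ with $\nu(u)=j/K$, that is, with $2jN$ crossings per period $p$. It satisfies $x_{i+K}=x_i+sm/N$, and $\gcd(sm,N)=1$. So its orbit is symmetric under all rotations in $H$, and hence under $H$.

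Let its minimal period be $s'n$, where $s'\mid s$. Then $u$ has period $\gcd(s'n,K)=s'n/N$. The number $2js'/s$ of sign changes in that period must be an even integer. As $\gcd(j,s)=1$, we get $s'=s$. Since $s\geq2$, the orbit is non-Birkhoff.

iii) If $H$ contains no reflection, use Proposition \ref{prop:two}. Otherwise let $n\geq3$, and let $X_{k-i}+X_i=c$ express a reflection in $H$. For $k'=k+n/N$, the relation $X_{k'-i}+X_i=c+m/N$ also expresses a reflection in $H$. We carry out ii) in the odd spaces with centers $k/2$ and $k'/2$.

In the first space we take for $e$ a positive multiple of $\sin(2\pi(i-k/2)/K)$. An odd sequence with $\nu=1/K$ does not change sign on the half period following its center. This sign cannot flip along the flow line, since $u(t)\ne0$. So the resulting solution $x=X+u$ crosses $X$ upward exactly at $k/2+K\Z$. In the same way we get $x'=X+u'$, crossing upward exactly at $k'/2+K\Z$.

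Suppose that the two orbits are geometrically equal. Time reversal changes the rotation number $\frac mn\neq\frac12$, so $x'_i=x_{i+l}+l'$ for integers $l,l'$. Both $u$ and $u'$ have mean zero, so averaging gives $lm/n+l'=0$. Hence $n\mid l$ and $u'_i=u_{i+l}$. Comparing upward crossings, we find $n/(2N)\equiv-l \pmod K$. This is impossible, as $l$ and $K$ are multiples of $n/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
\emph{Step 1: a periodic curve $g$ excludes non-Birkhoff orbits.} Let $y\in\X_{sn,sm}$ be a solution. If $y_{i+1}>g(y_i)$ for all $i$, then $y_{sn}>g^{sn}(y_0)=y_0+sm$, which is false. The opposite inequality fails too. By Lemma \ref{lem:curve} i), $y$ is an orbit of $g$, so it is Birkhoff.

\emph{Step 2: if $\mathcal S$ is empty, there is a periodic curve.} By Theorem \ref{thm:B} ii), every solution in $\X_{n,m}$ then has crossing rate zero. By Lemmas \ref{lem:nonmax} and \ref{lem:zone}, all these solutions are maximizers, and there is an invariant curve $g$ of rotation number $\frac mn$. By Lemma \ref{lem:curve} ii), it suffices to find for every $\theta\in\R$ a maximizer with $x_0=\theta$.

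If there is none, then $w:=\max\{W(x)\,|\,x\in\X_{n,m},\ x_0=\theta\}$ is less than $\max W$. Every flow line in $\X_{n,m}$ accumulates, modulo integer constants, on a solution. So it eventually enters $\{W>w\}$ and stays there. Take a maximizer $Y$ and an integer $M>|Y_0-\theta|$. By compactness, the flow carries the whole segment from $Y-M$ to $Y+M$ into $\{W>w\}$ in finite time. But its endpoints are stationary and lie on opposite sides of the hyperplane $x_0=\theta$. This is a contradiction.

\emph{Step 3: if $s\in\mathcal S$, then $\tau(Z)\ge1/(sn)$ for some $Z$.} Let $y$ be the lift of a non-Birkhoff orbit of minimal period $sn$. If $s=1$, take for $X$ a translate of $y$ that crosses $y$. If $s\geq2$, consider the flow lines $x^\lambda(t)\in\X_{n,m}$ with $x^\lambda_i(0)=im/n+\lambda$ and $|\lambda|\le M$. For large $M$, the two extreme ones stay below and above $y$ respectively. So for each $t$ there is a $\lambda$ such that $x^\lambda(t)-y$ has mean zero. This sequence is nonzero because $y\notin\X_{n,m}$, so $\nu(x^\lambda(t)-y)\ge1/(sn)$. Lemma \ref{lem:limit} gives a solution $X\in\X_{n,m}$ with $\nu(X-y)\ge1/(sn)$.

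Now Theorem \ref{thm:B}, with $H$ trivial and $j=1$, gives two orbits of minimal period $s'n$ for every $s'>s$. So $\mathcal S$ is a half-line if it is nonempty.

\emph{Step 4: growth.} Fix $X$ and $y$ as in Step 3, and $M$ as in Proposition \ref{prop:force}. For coprime $j\geq 1$ and $s\geq2$ with $j/(sn)<\nu(y-X)$, that proposition gives a solution $x$ within distance $M$ of $X$, with $\nu(x-X)=j/(sn)$. Its minimal period is $sn$, as in the proof of Theorem \ref{thm:B} ii). The number of such pairs $(j,s)$ with $sn\le p$ grows quadratically in $p$.

The crossing number of a translate $i\mapsto x_{i+k}+l$ with $X$ depends only on $km/n+l\in\frac1n\Z$. If the translate is also within $M$ of $X$, then $|km/n+l|\le2M$. Allowing for time reversal, one geometric orbit therefore accounts for at most $2(4Mn+1)$ pairs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:circle}]
Suppose that all periodic orbits with rotation number in $(0,\omega_0)$ are Birkhoff. Theorem \ref{thm:A} gives a periodic curve $g_\alpha$ for each rational $\alpha\in(0,\omega_0)$, and these curves increase strictly with $\alpha$. For $\omega\in(0,\omega_0)$, the limits of $g_\alpha$ as $\alpha\uparrow\omega$ and as $\alpha\downarrow\omega$ are invariant curves of rotation number $\omega$, by Birkhoff's uniform Lipschitz bound \cite{Herman}.

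The two limits coincide. For rational $\omega$, both contain every orbit of $g_\omega$, by Lemma \ref{lem:curve} ii). For irrational $\omega$, there is at most one invariant curve of that rotation number \cite[Section 13.2]{KH}. We thus have a continuous, strictly increasing family $g_\omega$. Invariant curves accumulate at both ends of the annulus \cite{Laz}, so this family tends to the boundary as $\omega\to0$, and also as $\omega\to1$ if $\omega_0=1$.

For $\omega_0=1$, the whole annulus is therefore foliated by continuous non-contractible invariant curves. Bialy \cite{Bialy} proved that this happens only for the circle.
\end{proof}

\begin{remark}
The preprint \cite{OAI} asserts that a $C^\infty$ table of positive curvature is an ellipse as soon as an invariant annulus adjacent to the boundary is continuously foliated by invariant curves. If this is granted, the proof above shows that every other such table has non-Birkhoff periodic orbits with arbitrarily small rotation numbers. Nothing else in this paper depends on \cite{OAI}.
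\end{remark}

\section{Non-Birkhoff orbits with dihedral symmetry}\label{sec:dihedral}

Let $\Gamma$ be $\D_n$-symmetric, with $\gamma(0)$ on an axis of reflection. The lifts of the symmetric Birkhoff orbits of rotation number $\frac mn$ are the sequences $X_i=X_0+im/n$ with $X_0\in\frac1{2n}\Z$; see \cite[Lemma 7.3]{ORS}. For these orbits the full space of every period $K$ is admissible. We write $\omega=m\pi/n$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
\emph{Sufficiency.} Apply Theorem \ref{thm:B} with $j=1$ to the symmetric orbit with crossing rate $\tau^*$. We get an $H$-symmetric orbit of minimal period $p$ with $\nu(x-X)=N/p$. Suppose that it has $N'$ rotational symmetries. By Lemma \ref{lem:rot} and the linearity of $X$, the sequence $x-X$ has period $p/N'$. Hence $N'/p\le N/p$. The symmetry group contains $H$, which includes a reflection, and it has no further rotations. So it equals $H$.

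\emph{Necessity.} Let $x$ be the lift of an orbit as in the theorem. Lemma \ref{lem:rot} gives $\gcd(s,N)=1$. A reflection in $H$ gives $x_{k-i}+x_i=c\in\frac1n\Z$. Then $X_i:=\frac c2+(i-\frac k2)\frac mn$ is the lift of a symmetric Birkhoff orbit. The sequence $x-X$ is nonzero, odd about $k/2$, and has period $p/N$. Hence $N/p\le\nu(x-X)\le\tau^*$.

\emph{The bound \eqref{eq:curv}.} Along $X$ we have $\Theta=\Phi=\omega$ and $L=2r\sin\omega$. By \eqref{eq:second}, the Hessian of $W$ on the full space of period $K$ is circulant, as observed in \cite{ORS}. Its eigenvalue on the $l$-th Fourier mode is
$$2\sin\omega\left(\frac{\cos^2(\pi l/K)}{r}-\kappa\right).$$
If $0<j/K<\frac1\pi\arccos\sqrt{\kappa r}$, it is positive definite on $T_j$. For small $\lambda>0$, Proposition \ref{prop:span} then applies to $\xi(Q)=\lambda P(Q)$ and gives $\tau(Z)\ge j/K$. Taking the supremum over $j/K$ proves \eqref{eq:curv}.

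\emph{The bound \eqref{eq:radii}.} We describe points of $\Gamma$ by their polar angle, which is an increasing function of arclength. We measure it from a point at distance $r_+$, chosen so that $Z_i$ has angle $2\omega i+\psi^*$ with $0<\psi^*<2\pi/n$. Put
$$D=r_+-r_-,\qquad a=\frac{\pi}{2n}\sqrt{\frac{r_+}{D}},\qquad A=\frac{3\pi}{n}\,\frac{\sqrt{r_+D}}{r_+-r},\qquad K=\lfloor A\rfloor+1 .$$
Convexity gives $r_-\ge r_+\cos(\pi/n)$, so $a\ge\frac12$. Hence there is a positive integer $\ell\in[a,2a]$, and $K>A\geq6a\geq3$.

For $0\le\mu\le K/2+\ell$, consider the configuration with polar angles $2\omega i+\psi_i$, where $\psi$ is $K$-periodic and
$$\psi_i=\frac{2\pi}{n}\min\left\{1,\max\left\{0,\frac{\mu-|i|}{\ell}\right\}\right\}\qquad\mbox{for }|i|\le K/2 .$$
As $\mu$ increases, this is a path from a configuration below $X$ to one above $X$, with at most two crossings per period. Let $\varrho_i$ be the distance of the $i$-th point from the origin, and let $\delta_i=\psi_{i+1}-\psi_i$. Then $\varrho_i=r_+$ for all but at most $2\ell$ indices per period, and
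$$|\delta_i|\le\frac{2\pi}{n\ell},\qquad\sum_{i=0}^{K-1}|\delta_i|\le\frac{4\pi}{n}.$$
In particular $2\omega+\delta_i\in[0,2\pi]$, so the terms of $W$ are true chord lengths. By the law of cosines, the $i$-th one is at least $(\varrho_i+\varrho_{i+1})\sin(\omega+\delta_i/2)$. The substitution $i\mapsto-1-i$ preserves $\varrho_i+\varrho_{i+1}$ and reverses the sign of $\delta_i$. So the terms with $\sin(\delta_i/2)$ cancel in the sum, and
\begin{align*}
\frac{W}{2\sin\omega}&\ge\sum_{i=0}^{K-1}\frac{\varrho_i+\varrho_{i+1}}2\cos\frac{\delta_i}2\ \ge\ \sum_{i=0}^{K-1}\varrho_i-\frac{r_+}{8}\sum_{i=0}^{K-1}\delta_i^2\ \ge\ Kr_+-2\ell D-\frac{\pi^2r_+}{n^2\ell}\\
&=Kr_+-2D\left(\ell+\frac{2a^2}{\ell}\right)\ \ge\ Kr_+-6aD\ =\ Kr_+-A(r_+-r)\ >\ Kr .
\end{align*}
Since $W(X)=2Kr\sin\omega$, we have a spanning family of kind (a) on which $W>W(X)$. Proposition \ref{prop:span} gives $\tau(Z)\ge1/K\ge1/(1+A)$.
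\end{proof}

\begin{remark}
The proof of \eqref{eq:radii} uses only the rotations. If $\Gamma$ is noncircular and invariant under the rotation over $2\pi/n$, then the rotated copies of a point nearest to the center form an orbit of rotation number $\frac mn$ with $r=r_-$. So $s\in\mathcal S$ whenever $s\geq2$ and
$$sn>1+\frac{3\pi}{n}\sqrt{\frac{r_+}{r_+-r_-}} .$$
Rigidity for invariant curves of $n$-periodic orbits in such tables is due to Bialy and Tsodikovich \cite{BT}.
\end{remark}

\begin{example}\label{ex:string}
For every $\frac mn<\frac12$ there is a noncircular $\D_n$-symmetric table with $\tau^*=0$. For $n=3$ it is Fetter's hexagonal string billiard \cite{Fetter}.

Let $\Lambda_0,\ldots,\Lambda_{2n-1}$ be the lines through consecutive sides of a regular $2n$-gon, with indices modulo $2n$. Let $\Gamma$ be the curve through the $2n$ points $\Lambda_k\cap\Lambda_{k+2m}$ that is obtained from this polygon by the string construction. It is $C^1$ and strictly convex, and it consists of arcs of noncircular ellipses, joined where $\Gamma$ meets a line $\Lambda_k$. Each line meets $\Gamma$ twice, so the joints are exactly the $2n$ points above. They lie on axes of symmetry, so the one-sided curvatures agree and $\Gamma$ is $C^2$.

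The reflections in these $n$ axes generate a group $\D_n$. Its two symmetric Birkhoff orbits of rotation number $\frac mn$ run along the lines $\Lambda_k$ with $k$ even and with $k$ odd. The polygon is a caustic, so both lie on an invariant curve. Thus no non-Birkhoff periodic orbit of rotation number $\frac mn$ is symmetric under a reflection in this group. By the previous remark, non-Birkhoff orbits of that rotation number exist nonetheless, for all large periods $sn$.
\end{example}

\section{Conclusion and discussion}\label{sec:concl}

We have shown that non-Birkhoff periodic orbits of rotation number $\frac mn$ are absent only in the presence of a periodic curve, and that otherwise their periods have no gaps. The curvature condition of \cite{ORS} turns out to be one lower bound for the crossing rate, which is the quantity that decides existence.

Three points are left open. First, we have no closed formula for $\tau(Z)$, only the characterization of its vanishing and the bounds \eqref{eq:curv} and \eqref{eq:radii}. We do not claim that the constant $3\pi$ is optimal. Second, Theorem \ref{thm:C} does not decide the single period with $N/p=\tau^*$, when there is one. Third, if $H$ contains no reflection, then the orbits of Theorem \ref{thm:B} may have reflection symmetries outside $H$, and we do not determine when these can be avoided.

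Apart from Corollary \ref{cor:circle} and Section \ref{sec:dihedral}, the arguments rest on the monotone variational structure and on Birkhoff's theorem. It seems likely that they carry over to outer and symplectic billiards.

\end{document}
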